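\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{algo}[theorem]{Algorithm}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\mi}{mi}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{On counting $k$-dominating independent sets\\ with the random greedy algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Nagy's bounds on the maximum number of $k$-dominating independent sets in an $n$-vertex graph. The upper bounds come from a single fact: the random greedy algorithm outputs each such set with not too small probability. No induction or case analysis on the graph is needed, and the resulting bounds are stronger. We obtain $1.2431^n$ in place of $\sqrt[5]{3}^{\,n}$ for $k=2$, and $\sqrt[2k]{e}^{\,n}$ in place of $\sqrt[k+1]{2}^{\,n}$ for $k\geq 3$. The latter also improves the bound of Gerbner, Keszegh, Methuku, Patk\'os and Vizer.
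\end{abstract}

\section{Introduction and background}

Graphs in this note are finite and simple, and $N[v]$ stands for the vertex $v$ together with its neighbors. A vertex set $D$ is a \textit{$k$-dominating independent set}, or \textit{$k$-DIS}, if no two of its vertices are adjacent and every other vertex has at least $k$ neighbors in $D$. Thus the $1$-DISes are the maximal independent sets. The notion for larger $k$ goes back to W\l{}och \cite{wloch}, and the problem of counting these sets to Nagy \cite{nagy}.

\begin{nota}
We write $\mi_k(G)$ for the number of $k$-DISes of $G$, and $\mi_k(n)$ for the largest value of $\mi_k(G)$ over all graphs on $n$ vertices. We put $\zeta_k:=\sup_{n\geq 1}\sqrt[n]{\mi_k(n)}$.
\end{nota}

\begin{obs}[\cite{nagy}]\label{limit}
$\lim_{n\to\infty}\sqrt[n]{\mi_k(n)}=\zeta_k$.
\end{obs}

\begin{proof}
The function $\mi_k$ is multiplicative over disjoint unions. Taking copies of an extremal $m$-vertex graph and adding isolated vertices gives $\mi_k(n)\geq \mi_k(m)^{\lfloor n/m\rfloor}$. So the lower limit is at least $\sqrt[m]{\mi_k(m)}$ for every $m$.
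\end{proof}

We prove the two main theorems of \cite{nagy} in the following stronger form. The outer bounds are those of \cite{nagy}.

\begin{theorem}\label{main1}
For $2$-DISes we have
$$\sqrt[9]{6}\leq \zeta_2< 1.2431<\sqrt[5]{3}.$$
\end{theorem}

\begin{theorem}\label{main2}
If $k\geq 3$, then
$$\sqrt[2k]{2}\leq \zeta_k\leq \sqrt[2k]{e}<\sqrt[k+1]{2}.$$
\end{theorem}

Since $\zeta_k$ is a supremum, the upper bounds hold for every $n$, not only in the limit.

Section 2 reviews earlier work and the sources of our method. Section 3 recalls the two graphs behind the lower bounds. The new argument is in Section 4, and Section 5 contains a remark and an open problem.

\section{Earlier results and methods}

For $k=1$, Moon and Moser \cite{moon} determined $\mi_1(n)$ exactly, and their formula gives $\zeta_1=\sqrt[3]{3}$. A short proof is due to Wood \cite{wood}.

For $k\geq 2$, Nagy \cite{nagy} used induction, following F\"uredi \cite{furedi}. Branching at a vertex of minimum degree $\delta$ gives
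$$\mi_k(G)\leq \Bigl(1+\frac{\delta}{k}\Bigr)\mi_k(n-\delta-1),$$
which leads to $\zeta_k\leq\sqrt[k+1]{2}$ for $k\geq3$. It does not suffice for $\zeta_2\leq\sqrt[5]{3}$. There the minimum degrees $1$, $2$ and $3$ need their own recurrences, and degree $3$ splits into three subcases.

Gerbner, Keszegh, Methuku, Patk\'os and Vizer \cite{GKMPV} refined the induction by grouping vertices with nearly equal neighborhoods. With some computer calculation, they proved
$$\zeta_k^k\leq 2.053^{1/(1.053+1/k)}<1.98 \qquad (k\geq 3).$$
They also showed that $\zeta_k^k\geq\sqrt[9]{36}\approx 1.489$ for even $k$. Their upper bound exceeds $1.67$ for each $k\geq 3$, while Theorem \ref{main2} gives $\zeta_k^k\leq\sqrt e<1.65$.

We use a different approach, assembled from known ideas. The random greedy algorithm is classical; see for instance \cite{KMMS}. Karger \cite{karger} bounded the number of minimum cuts by showing that a randomized algorithm is likely to return any given one. Paturi, Pudl\'ak and Zane \cite{PPZ} did the same for isolated satisfying assignments, applying Jensen's inequality over a random order. Averaging over orders in this way is also familiar from Radhakrishnan's proof of Br\'egman's theorem \cite{radha} and from the work of Linial and Luria \cite{LL}. We know of no earlier use of these ideas for $k$-DISes. None of the results in this section is needed in the proofs.

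\section{$k$-DISes --- the lower bounds}

Both constructions are taken from \cite{nagy}.

Each of the two classes of $K_{k,k}$ is a $k$-DIS, so $\zeta_k\geq\sqrt[2k]{2}$.

The vertices of the rook graph $K_3\square K_3$ are the cells of a $3\times 3$ board, two cells being adjacent if they share a row or a column. Choose three cells, one from each row and each column. They are independent, and any other cell is adjacent to the chosen cell of its row and to that of its column. There are six such choices, so $\zeta_2\geq\sqrt[9]{6}$.

\section{Proof of the upper bounds}

\begin{algo}\label{greedy}
At the start, all vertices are available. As long as some vertex is available, choose an available vertex $v$ uniformly at random and make all of $N[v]$ unavailable. Output the set of chosen vertices.
\end{algo}

For $k\geq 2$ and $x\geq 0$, let
$$F_k(x):=\int_0^1\ln\bigl(1+xu^{k-1}\bigr)\,du.$$
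The next proposition contains all the graph theory in the proof.

\begin{proposition}\label{key}
Let $D$ be a $k$-DIS of size $s$ in a graph on $n\geq1$ vertices, and write $n=s(1+x)$. Then the probability $P$ that Algorithm \ref{greedy} outputs $D$ is at least $\frac1n e^{-sF_k(x)}$.
\end{proposition}

\begin{proof}
Take an ordering $v_s,v_{s-1},\dots,v_1$ of $D$. As $D$ is independent and dominating, choosing these vertices in this order is a complete run of the algorithm. This run has probability $1/(n_s\cdots n_1)$, where $n_j$ is the number of vertices available just before $v_j$ is chosen. Summing over the orderings,
$$P=s!\;\E\,\frac{1}{n_s\cdots n_1},$$
where $\E$ denotes the uniform average over all $s!$ orderings of $D$.

The number $n_j$ counts the vertices of $D_j:=\{v_j,\dots,v_1\}$, together with those of the $xs$ vertices outside $D$ whose neighbors in $D$ all lie in $D_j$. Each vertex outside $D$ has at least $k$ such neighbors, and $D_j$ is a uniformly random $j$-subset of $D$. So the vertex is counted with probability at most $\binom jk/\binom sk\leq (j/s)^k$, and
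$$\E\, n_j\leq j+xs(j/s)^k=j\bigl(1+x(j/s)^{k-1}\bigr).$$
By Jensen's inequality, applied first to $\exp$ and then to $\ln$,
\begin{equation}\label{jensen}
P\;\geq\; s!\,\exp\Bigl(-\sum_{j=1}^s\E\ln n_j\Bigr)\;\geq\;\prod_{j=1}^s\frac{j}{\E\, n_j}\;\geq\;\prod_{j=1}^s\frac1{1+x(j/s)^{k-1}}.
\end{equation}
The factor with $j=s$ is $s/n\geq 1/n$. The product of the other factors is at least $e^{-sF_k(x)}$, because the integrand of $F_k$ is nonnegative and nondecreasing.
\end{proof}

It remains to estimate the integral.

\begin{lemma}\label{calc}
For all $x\geq 0$ we have
\begin{itemize}
\item[(i)] $F_k(x)\leq \frac{1}{2k}(1+x)$ for every $k\geq 2$;
\item[(ii)] $F_2(x)\leq c\,(1+x)$, where $c=0.32\cdot 0.68=0.2176$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Putting $1+y=e^{2r}$ in $2r\leq e^r-e^{-r}$ gives $\ln(1+y)\leq y/\sqrt{1+y}$ for $y\geq0$. Together with $u^{k-1}\geq u^k$, this yields
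$$F_k(x)\leq\int_0^1\frac{xu^{k-1}}{\sqrt{1+xu^k}}\,du=\frac2k\bigl(\sqrt{1+x}-1\bigr)\leq\frac{1+x}{2k},$$
where the last step is $(\sqrt{1+x}-2)^2\geq0$.

(ii) We may assume $x>0$, so that $F_2(x)=\frac{1+x}{x}\ln(1+x)-1$. With $q=1/(1+x)$, the claim becomes
$$h(q):=\ln q+(1-q)(1+c/q)\geq 0\qquad(0<q<1).$$
Since $h'(q)=(q-0.32)(0.68-q)/q^2$, the minimum of $h$ on $(0,1]$ is attained at $0.32$ or at $1$. Now $h(1)=0$, and $h(0.32)=1.1424-\ln 3.125>0$ as $\ln 3.125<1.14$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}, upper bounds]
Let $\gamma=0.2176$ if $k=2$, and $\gamma=\frac1{2k}$ if $k\geq3$. By Proposition \ref{key} and Lemma \ref{calc}, each $k$-DIS of an $n$-vertex graph is output with probability at least $\frac1n e^{-\gamma n}$. These events are disjoint, so $\mi_k(n)\leq ne^{\gamma n}$, and Observation \ref{limit} gives $\zeta_k\leq e^\gamma$. Finally,
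$$e^{0.2176}<1.2431<\sqrt[5]3, \qquad\text{and}\qquad \frac{k+1}{2k}\leq\frac23<\ln 2\quad\text{for } k\geq3.\qedhere$$
\end{proof}

\section{Concluding remarks and open problems}

Nagy \cite{nagy} conjectured that $\zeta_2=\sqrt[9]6$, and our argument does not settle this.

\begin{remark}
The first two inequalities of \eqref{jensen} are equalities for both graphs of Section 3. For the rook graph, every ordering has $(n_3,n_2,n_1)=(9,4,1)$, so $P=3!/36=1/6$. On the other hand, $F_2(2)/3=\frac12\ln 3-\frac13>0.215$, whereas $\ln\sqrt[9]6<0.2$. Hence a better constant in Lemma \ref{calc}(ii) cannot prove the conjecture; Proposition \ref{key} itself would have to be improved.
\end{remark}

By \cite{GKMPV} and Theorem \ref{main2}, we have $1.489<\zeta_k^k<1.649$ for all even $k\geq 4$.

\begin{problem}
Is $\zeta_k^k\leq\sqrt[9]{36}$ for every $k$?
\end{problem}

\begin{thebibliography}{99}

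\bibitem{furedi} Z. F\"uredi, The number of maximal independent sets in connected graphs, \textit{J. Graph Theory} 11 (1987), 463--470.

\bibitem{GKMPV} D. Gerbner, B. Keszegh, A. Methuku, B. Patk\'os, M. Vizer, An improvement on the maximum number of $k$-dominating independent sets, \textit{J. Graph Theory} 91 (2019), 88--97; arXiv:1709.04720.

\bibitem{karger} D. R. Karger, Global min-cuts in RNC, and other ramifications of a simple min-cut algorithm, \textit{Proc. 4th ACM--SIAM Symposium on Discrete Algorithms} (1993), 21--30.

\bibitem{KMMS} M. Krivelevich, T. M\'esz\'aros, P. Michaeli, C. Shikhelman, Greedy maximal independent sets via local limits, arXiv:1907.07216.

\bibitem{LL} N. Linial, Z. Luria, An upper bound on the number of Steiner triple systems, \textit{Random Structures Algorithms} 43 (2013), 399--406.

\bibitem{moon} J. W. Moon, L. Moser, On cliques in graphs, \textit{Israel J. Math.} 3 (1965), 23--28.

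\bibitem{nagy} Z. L. Nagy, On the number of $k$-dominating independent sets, \textit{J. Graph Theory} 84 (2017), 566--580; arXiv:1504.03224.

\bibitem{PPZ} R. Paturi, P. Pudl\'ak, F. Zane, Satisfiability coding lemma, \textit{Proc. 38th IEEE Symposium on Foundations of Computer Science} (1997), 566--574.

\bibitem{radha} J. Radhakrishnan, An entropy proof of Bregman's theorem, \textit{J. Combin. Theory Ser. A} 77 (1997), 161--164.

\bibitem{wloch} A. W\l{}och, On $2$-dominating kernels in graphs, \textit{Australas. J. Combin.} 53 (2012), 273--284.

\bibitem{wood} D. R. Wood, On the number of maximal independent sets in a graph, \textit{Discrete Math. Theor. Comput. Sci.} 13:3 (2011), 17--20.

\end{thebibliography}

\end{document}
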